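\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\msfvs}{\textsc{Mixed Subset FVS}}

\begin{document}
\title{Subset Feedback Vertex Set in Mixed Graphs\\ is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \textsc{Subset Feedback Vertex Set} the task is to delete at most $k$ vertices so that no cycle passes through a given set $S$. The problem is fixed-parameter tractable (FPT) in undirected graphs and, by a theorem of Chitnis, Cygan, Hajiaghayi and Marx, in directed graphs. For mixed graphs, which have both directed and undirected edges, Bonsma and Lokshtanov settled the case in which all cycles must be hit. We prove the common generalization of these results: \textsc{Subset Feedback Vertex Set} in mixed graphs has a randomized algorithm with running time $2^{O(k^5\log k)}n^{O(1)}$.

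Unlike its directed and undirected special cases, the problem becomes harder when vertices may be declared undeletable. Call an undirected edge of $S$ rigid if both its ends are undeletable. Our algorithm still works if the rigid edges form a connected graph, a case that includes \textsc{Directed Multiway Cut}. With three disjoint rigid edges the problem is W[1]-hard, and hence so is the weighted problem. For arbitrary rigid edges we give an FPT 2-approximation.
\end{abstract}

\section{Introduction}

The \textsc{Feedback Vertex Set} (FVS) problem asks for at most $k$ vertices that meet every cycle of a graph. In \textsc{Subset FVS} only the cycles through a given set $S$ of vertices or edges have to be met. A problem is \emph{fixed-parameter tractable} (FPT) if it has an $f(k)n^{O(1)}$ time algorithm; we abbreviate such a bound by $O^*(f(k))$.

Undirected FVS is one of the oldest examples of an FPT problem. Its tractability has been extended in three directions: to directed graphs by Chen et al.~\cite{dfvs}, to the undirected subset problem by Cygan et al.~\cite{sfvs} and Kakimura et al.~\cite{kkk}, and to the directed subset problem by Chitnis et al.~\cite{cchm}. Recent work on the directed problems has lowered the running times~\cite{chu,lrs} and has ruled out polynomial kernels unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite{kk,kundu}.

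The directed theorems do not contain the undirected ones, because replacing an edge by two opposite arcs creates a cycle that was not there before. The natural setting for both is that of \emph{mixed graphs}, where each edge is either directed or undirected. Bonsma and Lokshtanov~\cite{mixed} proved that FVS is FPT in mixed graphs. To our knowledge, the subset problem in mixed graphs was the one combination whose status was unknown. We settle it.

\begin{theorem}\label{thm:main}
{\bf (main result)} \textsc{Subset FVS} in mixed graphs can be solved by a randomized algorithm in time $O^*(2^{O(k^5\log k)})$.
\end{theorem}

Our randomized algorithms have one-sided error: they return only valid solutions, and succeed on yes-instances with probability at least $1/2$. We claim no improvement in the running times of the previously known special cases.

In purely directed or purely undirected graphs, \textsc{Subset FVS} stays FPT if some vertices are undeletable. It even stays FPT if vertices have weights and we ask for a cheapest solution of size at most $k$~\cite{weighted}. In mixed graphs this fails. Call an undirected edge of $S$ \emph{rigid} if both of its ends are undeletable.

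\begin{theorem}\label{thm:rigid}
{\bf (undeletable vertices)} Consider \textsc{Subset FVS} in mixed graphs with undeletable vertices.
\begin{enumerate}
\item If there is no rigid edge, or the rigid edges form a connected graph, then the problem can be solved in randomized time $O^*(2^{O(k^5\log k)})$.
\item For arbitrary rigid edges, a solution of size at most $2k$ can be found in the same randomized time whenever one of size at most $k$ exists.
\item The problem is W[1]-hard parameterized by $k$, even if $S$ consists of three undirected edges and all other edges are directed.
\end{enumerate}
\end{theorem}

Part~1 contains Theorem~\ref{thm:main}. It also covers the edge-deletion problem: subdivide every edge and make the original vertices undeletable. It covers \textsc{Directed Multiway Cut}~\cite{dmc} as well: join the undeletable terminals to a new undeletable vertex by undirected edges, and let these edges form $S$. Part~3 implies that the weighted problem is W[1]-hard.

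\medskip\noindent{\bf Our techniques.}
We give each edge of $S$ its own generator of a vector space over $\mathbb F_2$, as is done for undirected graphs in~\cite{gfvs}. The task becomes hitting the directed cycles whose labels have a nonzero sum. For arbitrary labels this is W[1]-hard, since it includes \textsc{Directed Odd Cycle Transversal}~\cite{doct}, so the form of our labels has to be used somewhere.

As in~\cite{cchm}, we apply iterative compression, cover the shadow of a solution $X$, and look at the vertices of $X$ that are reached from a last strong component. The new idea is to classify these vertices by the labels with which they are reached and left.
\begin{itemize}
\item A vertex that can be entered with two labels and left in a way that disagrees with both is a \emph{tripod}. We show that a tripod can be identified exactly. Flow-augmentation~\cite{flow} produces three sequences of vertices, and the tripod is the only common vertex that is preceded by no vertex in two of them.
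\item If there is no tripod but some vertex is entered with two labels, then it can be exchanged for an end of an edge of $S$. There are only boundedly many candidates for that edge. This is where the form of the labels matters, and where rigid edges obstruct the argument.
\item Otherwise every such vertex is entered with one label, and $X$ can be pushed to an important separator of an exponentially large covering graph. We explore that graph locally.
\end{itemize}
Shadow covering and flow-augmentation were combined before, in a different way, by Hatzel et al.~\cite{three}. Recording reached vertices by unit-capacity connections to a sink is a known device; see the critical vertices of~\cite{cchm} and the group identification of~\cite{lrs}. Our hardness proof uses the grid gadget of Pilipczuk and Wahlstr\"om~\cite{pw}, with a new mechanism for synchronizing its rows and columns.

Section~\ref{sec:prelim} reduces both algorithms to the task of making one safe deletion. Section~\ref{sec:structure} sets up the case analysis, and Sections~\ref{sec:tripod} and~\ref{sec:notripod} treat solutions with and without tripods. Section~\ref{sec:summary} assembles the algorithm, and Section~\ref{sec:hard} proves hardness.

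\section{Preliminaries}\label{sec:prelim}

Graphs may have parallel edges and loops; a loop is regarded as directed. A \emph{cycle} of a mixed graph repeats neither vertices nor edges, and traverses directed edges forwards. An \emph{$S$-cycle} is a cycle that contains an edge of $S$.

\begin{center}
\fbox{\begin{minipage}{6in}
\msfvs\\
\emph{Input:} A mixed graph $G$, a set $S\subseteq E(G)$, a set $V^\infty\subseteq V(G)$ of undeletable vertices, and an integer $k$.\\
\emph{Parameter:} $k$\\
\emph{Question:} Is there a set of at most $k$ deletable vertices that meets every $S$-cycle?
\end{minipage}}
\end{center}

If $S$ is given as a set of vertices, we replace it by the set of incident edges. A \emph{solution} is a set of deletable vertices, of any size, that meets every $S$-cycle. We write $\opt(G)$ for the minimum size of a solution, and we assume $k\ge2$ in asymptotic bounds.

For the exact algorithm we normalize the instance. If a directed edge $uv\in S$ has two undeletable ends, we replace it by $k+1$ directed paths of length two, with new deletable middle vertices and with all their edges in $S$. One of these paths survives any $k$ deletions, so the answer does not change. We may therefore assume that the instance is \emph{tame}: the rigid edges, if any, form a connected graph, and every other edge of $S$ has a deletable end. Removing deletable vertices preserves tameness.

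\subsection{Labels}

Let $\Gamma=\mathbb F_2^S$. We view its elements as subsets of $S$, so addition is symmetric difference. Obtain a digraph $D$ from $G$ by replacing every undirected edge by two opposite arcs. An arc that comes from $e\in S$ is \emph{labelled} and has label $\{e\}$. All other arcs have label $0$. The label $\lambda(W)$ of a walk $W$ is the sum of the labels of its arcs.

The two arcs of an undirected edge form a cycle of label $0$. Every other directed cycle of $D$ is a cycle of $G$, and its label is the set of its edges in $S$. Likewise, the label of a path is the set of its edges in $S$. Closed walks decompose into cycles, so for a set $X$ of deletable vertices the following are equivalent:
\begin{itemize}
\item $X$ is a solution;
\item $X$ meets every \emph{nonzero cycle} of $D$;
\item every closed walk of $D\setminus X$ has label $0$.
\end{itemize}

An arc $uv$ that comes from $e\in S$ lies on a nonzero cycle if and only if some $v$--$u$ path uses no arc of $e$. We remove from $D$ every labelled arc that fails this test and does not come from a rigid edge. The nonzero cycles are unchanged, and afterwards
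\begin{equation}\label{eq:clean}
\text{every labelled arc lies on a nonzero cycle or comes from a rigid edge.}
\end{equation}

\subsection{Known tools}

An \emph{$a$--$b$ separator} of a digraph is a set $W$ of deletable vertices, other than $a$ and $b$, that meets every $a$--$b$ path. Let $R(W)$ be the set of vertices reachable from $a$ after deleting $W$. A separator $W'$ \emph{dominates} $W$ if $|W'|\le|W|$ and $R(W')\supseteq R(W)$. An inclusion-minimal separator $W$ is \emph{important} if no separator $W'$ with $R(W')\ne R(W)$ dominates it.

\begin{lemma}[\cite{cll,dmc}]\label{lem:imp}
Every separator is dominated by an important one. There are at most $4^p$ important $a$--$b$ separators of size at most $p$, and they can be listed in time $O^*(4^p)$.
\end{lemma}

The next statement is the covering theorem of Chitnis et al., specialized to families of cycles.

\begin{theorem}[{\cite[Theorem 3.5]{cchm}}]\label{thm:shadow}
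{\bf (covering the shadow)} There is a randomized algorithm that takes a digraph $D$ with undeletable vertices, a set $T\subseteq V(D)$ and an integer $\ell$, and returns a set $Z\subseteq V(D)\setminus T$ in time $O^*(4^\ell)$ such that the following holds. Let $\mathcal F$ be a family of cycles that all meet $T$, and suppose that some set of at most $\ell$ deletable vertices outside $T$ meets all of them. Then with probability $2^{-O(\ell^2)}$ there is such a set $X$ with $X\cap Z=\emptyset$ for which every vertex outside $X\cup Z$ both reaches $T$ and is reachable from $T$ in $D\setminus X$.
\end{theorem}

An arc set $F$ of a digraph $H$ is a \emph{star $a$--$b$ cut} if in $H\setminus F$ the vertex $a$ reaches the tail of every arc of $F$, but reaches neither $b$ nor the head of any arc of $F$.

\begin{theorem}[\cite{flow}]\label{thm:flow}
{\bf (flow-augmentation)} There is a randomized polynomial-time algorithm that takes $H,a,b,p$ and returns a set $A$ of new arcs of infinite capacity, together with a maximum $a$--$b$ flow in $H+A$ given as a family $\mathcal P$ of paths. For every star $a$--$b$ cut $F$ with $|F|\le p$, with probability $2^{-O(p^4\log p)}$ both of the following hold.
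\begin{enumerate}
\item The same vertices are reachable from $a$ in $H\setminus F$ and in $(H+A)\setminus F$.
\item Every path of $\mathcal P$ contains exactly one arc of $F$. Every arc of $F$ whose head reaches $b$ in $(H+A)\setminus F$ lies on exactly one path of $\mathcal P$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{gfvs}]\label{thm:gfvs}
{\bf (undirected Group FVS)} Given an undirected multigraph with edge labels from $\mathbb F_2^m$, a minimum vertex set that meets all nonzero cycles can be found in time $2^{O(k\log k)}$ times a polynomial in the input size, provided that it has size at most $k$.
\end{theorem}

\subsection{Iterative compression}

\begin{definition}
{\bf (safe set)} A nonempty set $Y$ of deletable vertices is \emph{$c$-safe} if $\opt(G\setminus Y)\le\opt(G)-|Y|/c$.
\end{definition}

A nonempty subset of a minimum solution is 1-safe, and a 1-safe set is also 2-safe. Sections~\ref{sec:structure}--\ref{sec:summary} prove the following lemma.

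\begin{lemma}\label{lem:progress}
{\bf (making progress)} Let $c\in\{1,2\}$, and let the instance be tame if $c=1$. Suppose that $1\le\opt(G)\le k$ and that a solution $T$ with $|T|\le2k+1$ is given. Then in time $O^*(2^{O(k\log k)})$ we can sample a set that is $c$-safe with probability $2^{-O(k^4\log k)}$.
\end{lemma}

\begin{proof}[Proof of parts 1 and 2 of Theorem~\ref{thm:rigid}]
Use $c=1$ for part~1 and $c=2$ for part~2. Suppose first that $T$ is given. While an $S$-cycle remains, and for at most $k$ rounds, sample a set and remove it from $G$ and from $T$. A safe set lowers the optimum by at least one. So if $\opt(G)\le k$, then with probability $2^{-O(k^5\log k)}$ the removed vertices form a solution of size at most $ck$. This can be checked in polynomial time.

To obtain $T$ we use iterative compression~\cite{rsv}. Start with the graph induced by $V^\infty$, and reject if it has an $S$-cycle. Add the deletable vertices one at a time. Each time, the previous solution and the new vertex form a solution of size at most $ck+1$, and we apply the procedure above. Repeating it $2^{O(k^5\log k)}\log n$ times for each added vertex makes the total failure probability at most $1/2$.
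\end{proof}

\section{Solutions with a Covered Shadow}\label{sec:structure}

Fix an input of Lemma~\ref{lem:progress}. We make $T$ inclusion-minimal, so that each of its vertices lies on a nonzero cycle. If $c=1$ and there are rigid edges, let $r$ be an end of one of them and put $T^+=T\cup\{r\}$. Otherwise put $T^+=T$.

If a minimum solution meets $T$, then a random vertex of $T$ is 1-safe with probability at least $1/(2k+1)$. So assume that no minimum solution meets $T$. We guess $\ell=\opt(G)$ and apply Theorem~\ref{thm:shadow} to $D$, $T^+$ and the nonzero cycles. Until Section~\ref{sec:summary} we assume that this succeeded. Thus we know a set $Z$, and there is a minimum solution $X$, disjoint from $Z\cup T^+$, such that
\begin{equation}\label{eq:cover}
\text{in $D\setminus X$, every vertex outside $Z$ reaches $T^+$ and is reachable from $T^+$.}
\end{equation}

\subsection{A single strong component}

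\begin{lemma}\label{lem:single}
{\bf (reduction to the undirected case)} If $T^+$ lies in one strong component of $D\setminus X$, then a minimum solution can be found in time $O^*(2^{O(k\log k)})$.
\end{lemma}
\begin{proof}
Let $W$ be the set of deletable vertices outside $Z$. It contains $X\cup T$. We build an undirected multigraph $H$ on $W$. For each ordered pair $u,v\in W$, possibly with $u=v$, consider the labels of the $u$--$v$ walks of $D$ whose internal vertices are outside $W$. If there is exactly one label, add an edge $uv$ with this label. If there are more, add two edges $uv$ with two different ones. A search from $u$ that keeps at most two labels per vertex finds these in polynomial time.

By~\eqref{eq:cover}, the set $W\setminus X$ lies in one strong component of $D\setminus X$. All closed walks there have label $0$. Hence there is a map $\phi$ such that each $u$--$v$ walk in the component has label $\phi(u)+\phi(v)$. It follows that $H\setminus X$ has no nonzero cycle.

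Theorem~\ref{thm:gfvs} therefore finds a set $X'\subseteq W$ with $|X'|\le|X|$ such that $H\setminus X'$ has no nonzero cycle. Suppose that a nonzero cycle $C$ of $D$ avoids $X'$. It meets $T\subseteq W$, so we can cut it into segments at its vertices in $W$. Two edges with the same ends and different labels would give a nonzero cycle of $H\setminus X'$. So each segment is represented in $H\setminus X'$ by an edge with the same label. Then $C$ gives a nonzero closed walk in $H\setminus X'$, a contradiction.
\end{proof}

\subsection{Roots, tokens and tripods}

From now on $T^+$ does not lie in one strong component of $D\setminus X$. Call $t\in T$ a \emph{root} if, in $D\setminus X$, every vertex of $T^+$ that is reachable from $t$ belongs to $T$ and reaches $t$.

After possibly reversing all directed edges, a root exists. Reversal changes neither the solutions nor~\eqref{eq:clean} and~\eqref{eq:cover}. If $r$ is defined, some $t_0\in T$ is outside the strong component of $r$, and we choose the direction so that $t_0$ does not reach $r$. Otherwise let $t_0\in T$ be arbitrary. Among the vertices of $T$ reachable from $t_0$, one whose strong component is topologically last is a root.

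Fix a root $t$. For a vertex $v$, let $I(v)$ be the set of labels of the $t$--$v$ walks in which no vertex, except possibly the last, is in $X$. Closed subwalks of such a walk avoid $X$ and have label $0$. So every element of $I(v)$ is also the label of a \emph{path} of this kind.

\begin{definition}
{\bf (token, exit, tripod)} A \emph{token} is a vertex $x\in X$ with $I(x)\neq\emptyset$. An \emph{exit} of $x$ is a walk $Q$ from $x$ to a vertex $t'\in T^+$ in which only the first vertex is in $X$. A label $g\in I(x)$ \emph{conflicts} with $Q$ if $g+\lambda(Q)\notin I(t')$. The token $x$ is a \emph{tripod} if two different labels in $I(x)$ conflict with the same exit.
\end{definition}

\begin{lemma}\label{lem:tokens}
{\bf (properties of tokens)}
\begin{enumerate}
\item $|I(t')|\le1$ for every $t'\in T^+$, and $I(r)=\emptyset$ if $r$ is defined.
\item There is at least one token.
\item A token $x$ that is not a tripod has $|I(x)|\le2$.
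\item Every $t'\in T$ with $I(t')\ne\emptyset$ is a root. Replacing $t$ by $t'$ translates all sets $I(v)$ by the same element of $\Gamma$, and so preserves tokens and tripods.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $t'$ is reachable from $t$ in $D\setminus X$, then $t'\in T$ and there is a walk back to $t$. Every $t$--$t'$ walk in $D\setminus X$ has the label of this walk.

(2) Follow a nonzero cycle from $t$ to its first vertex in $X$.

(3) As $X$ is minimal, some nonzero cycle meets $X$ only in $x$. It also meets $T$, so $x$ has an exit. By~(1), all but at most one of the labels in $I(x)$ conflict with this exit.

(4) The vertices $t$ and $t'$ are in the same strong component of $D\setminus X$, and the walks between them, in either direction, all have the same label.
\end{proof}

\section{Finding a Tripod}\label{sec:tripod}

We use flow-augmentation only through the following consequence.

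\begin{lemma}\label{lem:sequence}
{\bf (a sequence leading to a separator vertex)} There is a randomized polynomial-time algorithm that takes $H,a,b,p$ and returns a sequence of distinct vertices such that the following holds. Let $W$ be an $a$--$b$ separator with $|W|\le p$, and let $y\in W$ be the only vertex of $W$ on some $a$--$b$ path. Then with probability $2^{-O(p^4\log p)}$, the sequence contains $y$ and all vertices before $y$ are in $R(W)$.
\end{lemma}
\begin{proof}
Replace every vertex $v$ by an arc $v^-v^+$ and every arc $uv$ by $u^+v^-$. Delete the arcs $w^-w^+$ for $w\in W$, and let $F$ consist of those deleted arcs whose tails remain reachable from $a^+$. Then $F$ is a star $a^+$--$b^-$ cut. It contains $y^-y^+$, and $y^+$ reaches $b^-$ without using $F$.

Apply Theorem~\ref{thm:flow}, pick a random path of $\mathcal P$, and output in order the vertices $v$ whose arcs $v^-v^+$ it uses. If the augmentation succeeds, then with probability at least $1/p$ this path contains $y^-y^+$. It contains no other arc of $F$. So for each earlier $v$, the vertex $v^+$ is reachable from $a^+$ without using $F$ in the augmented graph, and hence also in the graph before augmentation. Thus $v\in R(W)$.
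\end{proof}

\begin{lemma}\label{lem:tripod}
{\bf (identifying a tripod)} Let $x$ be a tripod. Given $Z$ and $t$, a randomized polynomial-time algorithm returns $x$ with probability $2^{-O(k^4\log k)}$.
\end{lemma}
\begin{proof}
Let the different labels $g_1,g_2\in I(x)$ conflict with an exit $Q$ that ends in $t'$. Choose a uniformly random linear map $\psi:\Gamma\to\mathbb F_2^2$. We require that $\psi(g_1+g_2)\neq0$. If $I(t')=\{h\}$, we also require that $\psi(g_i+\lambda(Q)+h)\neq0$ for $i=1,2$. These are at most three nonzero vectors, and each is mapped to $0$ with probability $1/4$. So the requirements hold with probability at least $1/4$.

Guess $t'$, $\gamma_1=\psi(g_1)$, $\gamma_2=\psi(g_2)$ and $\delta=\psi(\lambda(Q))$ at random; there are $O(k)$ possibilities. Let $\widehat D$ have vertex set $V(D)\times\mathbb F_2^2$, with an arc from $(u,\gamma)$ to $(v,\gamma+\psi(g))$ for every $\gamma$ and every arc $uv$ of $D$ with label $g$. Put
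\[
\widehat X=X\times\mathbb F_2^2,\qquad a=(t,0),\qquad b_i=(t',\gamma_i+\delta)\quad(i=1,2).
\]
In $\widehat D\setminus\widehat X$, the vertex $a$ reaches $(v,\gamma)$ if and only if $\gamma\in\psi(I(v))$. By the choice of $\psi$ it reaches neither $b_1$ nor $b_2$. On the other hand, a $t$--$x$ path of label $g_i$ followed by $Q$ lifts to an $a$--$b_i$ walk that meets $\widehat X$ only in $(x,\gamma_i)$.

We apply Lemma~\ref{lem:sequence} three times, with $p=4k$.
\begin{itemize}
\item For $i=1,2$, apply it to $\widehat D,a,b_i$. Let $\sigma_i$ list, in order, the vertices $v\notin Z$ for which $(v,\gamma_i)$ is in the output.
\item Apply it to the reverse of $\widehat D$, with source $b_1$ and sink $a$. Let $\sigma_3$ list, in order, the vertices $v\notin Z$ for which $(v,\gamma_1)$ is in the output.
\end{itemize}
With probability $2^{-O(k^4\log k)}$, all three applications succeed for the separator $\widehat X$ and the appropriate lift of $x$. As $x\notin Z$, it then occurs in all three sequences.

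We claim that no vertex $v$ precedes $x$ in two of them. Such a vertex is outside $X\cup Z$. If it precedes $x$ in $\sigma_1$ and $\sigma_2$, then $|I(v)|\ge2$, because $\gamma_1\ne\gamma_2$. By~\eqref{eq:cover}, it reaches some $t''\in T^+$ in $D\setminus X$. So $|I(t'')|\ge2$, contrary to Lemma~\ref{lem:tokens}(1).

Suppose instead that $v$ precedes $x$ in $\sigma_3$ and in $\sigma_i$, where $i\in\{1,2\}$. In $\widehat D\setminus\widehat X$, the vertex $(v,\gamma_1)$ reaches $b_1$. Translating the second coordinate, we see that $(v,\gamma_i)$ reaches $b_i$. Since $a$ reaches $(v,\gamma_i)$, it reaches $b_i$, a contradiction. This proves the claim.

Of any two vertices that occur in all three sequences, one precedes the other in at least two sequences. Hence $x$ is the only vertex that occurs in all three and satisfies the claim. We return this vertex.
\end{proof}

\section{Solutions without Tripods}\label{sec:notripod}

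In this section no token is a tripod. Let $X_0$ be the set of tokens. By Lemma~\ref{lem:tokens}, it is nonempty and
\begin{equation}\label{eq:count}
\sum_{y\in X\cup T}|I(y)|\le 2k+|T|\le4k+1.
\end{equation}

\subsection{Pushing in the covering graph}

Let $V'$ be the set of vertices that reach $T$ in $D$. It contains all vertices of nonzero cycles, and in particular $X$. The \emph{cover} $\widetilde D$ has a vertex $(v,g)$, called a \emph{lift} of $v$, for every $v\in V'$ and $g\in\Gamma$. An arc $uv$ of $D[V']$ with label $h$ gives an arc from $(u,g)$ to $(v,g+h)$ for every $g$. A lift of $v$ is deletable if and only if $v$ is. We add a sink $\tau$ and, for every $t'\in T$ and $g\in\Gamma$, a deletable vertex $z_{t',g}$ with arcs
\[
(t',g)\to z_{t',g}\to\tau .
\]
We call $z_{t',g}$ a \emph{tap}. The \emph{projection} of $(v,g)$ is $v$, and that of $z_{t',g}$ is $t'$. Deletable vertices have deletable projections.

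\begin{lemma}\label{lem:implicit}
{\bf (working in the cover)} The important $(t,0)$--$\tau$ separators of $\widetilde D$ of size at most $p$ are contained in a list that can be computed in time $2^{O(p)}n^{O(1)}$ and has $2^{O(p)}$ members.
\end{lemma}
\begin{proof}
Recall the branching that proves Lemma~\ref{lem:imp}. It keeps a set $U$ of sources, initially $\{(t,0)\}$, and a set $F$ of deleted vertices, initially empty. Let $\mu$ be the minimum size of a $U$--$\tau$ separator after deleting $F$. A branch is abandoned if $\mu>p-|F|$, and it outputs $F$ if $\mu=0$. Otherwise it takes a vertex $w$ of the minimum separator farthest from $U$, and adds $w$ either to $F$ or to $U$. Both choices decrease $2(p-|F|)-\mu$. It suffices to compute $\mu$ and $w$ in polynomial time without constructing $\widetilde D$.

We find a maximum flow, with unit capacities on the deletable vertices outside $U$, by augmenting paths. We stop if its value exceeds $p$. To augment, search the residual network from $U$. If the search ends or reaches $\tau$, proceed as usual. Interrupt it as soon as it has visited $p+|F|+1$ lifts of the same vertex $v$. One of these events occurs after polynomially many steps.

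After an interruption, fix a path from $v$ to $T$ in $D$. Lift it from each visited lift of $v$, and extend the lifted paths through taps to $\tau$. They are disjoint except for $\tau$, and at least $p+1$ of them avoid $F$. Consider the subgraph formed by these paths, the current flow and the searched part. It has polynomial size, and it contains an augmenting path. Otherwise its residually reachable set would define a cut of capacity at most $p$ that meets all $p+1$ paths. So we can augment in polynomial time.

Finally, take a path of the maximum flow. Adding one of its vertices to $U$ does not increase $\mu$ if that vertex precedes the farthest minimum separator, and does increase $\mu$ if it belongs to this separator. So polynomially many further flow computations find $w$.
\end{proof}

\begin{lemma}\label{lem:push}
{\bf (pushing)} Given $t$, in time $O^*(2^{O(k)})$ we can sample a set that is 2-safe with probability $2^{-O(k)}$. If $|I(x)|=1$ for every token $x$, then it is 1-safe with this probability.
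\end{lemma}
\begin{proof}
Call a tap $z_{t',g}$ \emph{true} if $g\in I(t')$. Each $t'\in T$ has at most one true tap. Let $\widetilde X$ consist of the true taps and of the lifts $(x,g)$ with $x\in X_0$ and $g\in I(x)$. This is a $(t,0)$--$\tau$ separator with
\[
R(\widetilde X)=\{(v,g): v\in V'\setminus X,\ g\in I(v)\},
\]
and $|\widetilde X|\le4k+1$ by~\eqref{eq:count}. Let $\widetilde Y$ be an important separator that dominates $\widetilde X$. It contains every true tap, because a true tap has an in-neighbor in $R(\widetilde X)$ and an arc to $\tau$. Let $Y$ be the set of projections of the other elements of $\widetilde Y$. Then
\[
|Y|\le\sum_{x\in X_0}|I(x)|.
\]

We claim that $(X\setminus X_0)\cup Y$ is a solution. Suppose that a nonzero cycle $C$ avoids it. Then $C$ contains a token $x$, and no lift of a vertex of $C$ is in $\widetilde Y$. For $g\in I(x)$, the lift $(x,g)$ has an in-neighbor in $R(\widetilde X)\subseteq R(\widetilde Y)$, so it is in $R(\widetilde Y)$. Let $t'\in T$ lie on $C$. Walking twice around $C$ from $(x,g)$, we reach two lifts of $t'$, and they are different because $\lambda(C)\ne0$. Both of their taps must be in $\widetilde Y$, and one of these is not true. Hence $t'\in Y$, a contradiction.

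Thus $\opt(G\setminus Y)\le\opt(G)-|X_0|$. Since $X_0\ne\emptyset$, this also shows $Y\ne\emptyset$. We have $|Y|\le2|X_0|$ in general, and $|Y|\le|X_0|$ if every token has one label. The algorithm takes a random member of the list of Lemma~\ref{lem:implicit} with $p=4k+1$, and returns the projection of a random subset of it.
\end{proof}

\subsection{Exchanging a token with two labels}

The last case is needed only for the exact algorithm.

\begin{lemma}\label{lem:swap}
{\bf (exchange)} Let $c=1$, and suppose that some token $x$ has $|I(x)|=2$. For a suitable root $t$, in time $O^*(2^{O(k)})$ we can sample a vertex that belongs to a minimum solution with probability $2^{-O(k)}$.
\end{lemma}
\begin{proof}
As $X$ is minimal, some nonzero cycle $C_0$ meets $X$ only in $x$. Its subpath from $x$ to a vertex $t_0\in T$ is an exit. Since $x$ is not a tripod, $I(t_0)\ne\emptyset$. By Lemma~\ref{lem:tokens}(4) we may take $t=t_0$ as the root. Write $I(x)=\{g_1,g_2\}$ and $g=g_1+g_2$.

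\medskip\noindent\emph{Step 1: every nonzero cycle $C$ that meets $X$ only in $x$ has label $g$.}
Let $Q$ be the subpath of $C$ from $x$ to a vertex $t'\in T$. As $x$ is not a tripod, $g_i+\lambda(Q)\in I(t')$ for some $i$. Continuing along $C$ from $t'$ to $x$, we get $g_i+\lambda(C)\in I(x)$. Since $\lambda(C)\neq0$, it follows that $\lambda(C)=g$.

Consequently every such cycle contains every edge of the set $g\subseteq S$. No edge of $g$ is rigid. Otherwise $C_0$ and the connected graph of rigid edges would contain an exit from $x$ to $r$, and both labels of $x$ would conflict with it. So every $e\in g$ has a deletable end $v_e$, and $(X\setminus\{x\})\cup\{v_e\}$ is a minimum solution. It remains to find an edge of $g$.

Let $B$ be the set of vertices reachable from $t$ in $D\setminus X$ along unlabelled arcs. Let $L$ be the set of labelled arcs whose tails are in $B$.

\medskip\noindent\emph{Step 2: some arc of $L$ comes from an edge of $g$.}
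The subpath of $C_0$ from $t$ to $x$ has a label in $I(x)$, say $g_1$. As sets, $g_1\subseteq\lambda(C_0)=g$, and therefore $g_2=g\setminus g_1$. One of $g_1,g_2$ is nonempty. Take a $t$--$x$ path with this label that meets $X$ only in $x$. Its first labelled arc is in $L$ and comes from an edge of $g$.

\medskip\noindent\emph{Step 3: $|L|\le8(4k+1)$.}
Consider an arc of $L$, coming from an edge $e$. This edge is not rigid, because $t$ does not reach $r$. By~\eqref{eq:clean}, the arc lies on a nonzero cycle. Walk from $t$ to its tail along unlabelled arcs of $D\setminus X$. Then follow the cycle, starting with this arc, until we first arrive at a vertex $y\in X\cup T$. The walk uses $e$ exactly once, so $e$ belongs to a label $h\in I(y)$.

By~\eqref{eq:count} there are at most $4k+1$ such labels. We show that each contains at most four edges with an end in $B$. Let $P$ be a $t$--$y$ path with label $h$ and no internal vertex in $X$. Suppose that five edges $e_1,\dots,e_5$ of $h$, in their order along $P$, each have an end in $B$. Choose such an end of each of $e_1$, $e_3$ and $e_5$, and consider the three suffixes of $P$ that start there. Their labels belong to $I(y)$, since vertices of $B$ are reached with label $0$. The first label contains both $e_2$ and $e_4$, the second contains $e_4$ but not $e_2$, and the third contains neither. So $|I(y)|\ge3$, contrary to Lemma~\ref{lem:tokens}. An edge gives at most two arcs, and the bound follows.

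\medskip\noindent\emph{Step 4: sampling.}
Take the digraph of unlabelled arcs. Add a sink $\tau$ and, for each labelled arc $a$, a deletable vertex $z_a$ with an arc from the tail of $a$ and an arc to $\tau$. The set $X\cup\{z_a:a\in L\}$ is a $t$--$\tau$ separator of size at most $33k+8$, and its reachable set is $B$. An important separator that dominates it contains $z_a$ for every $a\in L$.

List the important separators of size at most $33k+8$, and pick a random vertex of the form $z_a$ from their union. By Step~2, with probability $2^{-O(k)}$ the arc $a$ comes from an edge of $g$. Return a deletable end of that edge.
\end{proof}

\section{Summary of the Algorithm}\label{sec:summary}

\begin{center}
\fbox{\begin{minipage}{6in}
{\bf Sampling a safe set}

\underline{Step 1}: Make $T$ inclusion-minimal and construct $D$ and $T^+$. Pick $\ell\in\{1,\dots,k\}$ at random and compute $Z$ by Theorem~\ref{thm:shadow}.

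\underline{Step 2}: Reverse all directed edges with probability $1/2$, and pick $t\in T$ at random.

\underline{Step 3}: Choose one of five options uniformly at random: return $\{t\}$, or run the algorithm of Lemma~\ref{lem:single}, \ref{lem:tripod}, \ref{lem:push} or~\ref{lem:swap}. Fail unless the result is a nonempty set of deletable vertices.
\end{minipage}}
\end{center}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
The running time is $O^*(2^{O(k\log k)})$. If a minimum solution meets $T$, then the first option succeeds with probability $\Omega(1/k)$. Otherwise, with probability $2^{-O(k^2)}$, Step~1 gives a set $Z$ for which there is a solution $X$ as in Section~\ref{sec:structure}. Fix $Z$ and $X$.

If $T^+$ lies in one strong component of $D\setminus X$, then Lemma~\ref{lem:single} returns a minimum solution. If not, fix a direction and a root. If there is a tripod, then Lemma~\ref{lem:tripod} returns a vertex of $X$. If there is none, then Lemma~\ref{lem:push} returns a $c$-safe set, unless $c=1$ and some token has two labels. In that case Lemma~\ref{lem:swap} applies. Steps~2 and~3 choose the required direction, root and option with probability $\Omega(1/k)$, and the chosen option succeeds with probability $2^{-O(k^4\log k)}$.
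\end{proof}

\section{Hardness with Three Rigid Edges}\label{sec:hard}

We prove part~3 of Theorem~\ref{thm:rigid} by a reduction from \textsc{Clique}. Consider a graph on $[n]=\{1,\dots,n\}$ and an integer $q$. For $i,j\in[q]$, let $E_{ij}\subseteq[n]^2$ be equality if $i=j$ and adjacency otherwise. There is a clique of size $q$ if and only if there are \emph{row values} $a_1,\dots,a_q$ and \emph{column values} $b_1,\dots,b_q$ with $(a_i,b_j)\in E_{ij}$ for all $i,j$. Put $M=q^2+1$ and $k=10qM+q^2$.

\subsection{Construction}

\noindent{\bf Terminals.}
There are six undeletable terminals $\ell_0,\ell_1,m_0,m_1,h_0,h_1$. The set $S$ consists of the undirected edges $\ell_0\ell_1$, $m_0m_1$ and $h_0h_1$. All other edges are directed. Add all arcs $\ell_i\to m_j$ and $m_i\to h_j$.

\medskip\noindent{\bf Tracks.}
A \emph{track} $P$ has undeletable ports $P_0,\dots,P_n$ and, for each $r\in[n]$, a \emph{bundle} of $M$ deletable vertices. In an \emph{ascending} track, each vertex of bundle $r$ has an arc from $P_{r-1}$ and an arc to $P_r$. A \emph{descending} track has the opposite arcs, and a \emph{two-way} track has both.

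Each of the $2q$ values gets its own five tracks, given in the table. Here $(s,s')=(m_0,m_1)$ for a row value and $(s,s')=(m_1,m_0)$ for a column value. The colors are used in Lemma~\ref{lem:complete}.
\begin{center}
\begin{tabular}{c|l|l|c|c}
track & direction & arcs at the ends & left color & right color\\\hline
$A$ & descending & $s\to A_n$, \ $A_0\to\ell_0$ & $\ell_0$ & $s$\\
$L$ & two-way & $\ell_0\leftrightarrow L_0$, \ $L_n\leftrightarrow\ell_1$ & $\ell_0$ & $\ell_1$\\
$K$ & ascending & $h_0\to K_0$, \ $K_n\to\ell_1$ & $h_0$ & $\ell_1$\\
$U$ & two-way & $h_0\leftrightarrow U_0$, \ $U_n\leftrightarrow h_1$ & $h_0$ & $h_1$\\
$O$ & descending & $h_1\to O_n$, \ $O_0\to s'$ & $s'$ & $h_1$
\end{tabular}
\end{center}
For $0\le r\le n$, add the arcs $L_r\to A_r$, $L_r\to K_r$, $K_r\to U_r$ and $O_r\to U_r$.

\medskip\noindent{\bf Grids.}
For each $i,j\in[q]$, add a grid on $[n]^2$ with the arcs $(r,c)\to(r+1,c)$ and $(r,c)\to(r,c+1)$. Its vertex $(r,c)$ is deletable if and only if $(r,c)\in E_{ij}$. Using the tracks of the $i$th row value, add the arcs $A_r\to(r,1)$ and $(r,n)\to O_{r-1}$ for every $r\in[n]$. Using the tracks of the $j$th column value, add $A_c\to(1,c)$ and $(n,c)\to O_{c-1}$ for every $c\in[n]$.

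The construction takes polynomial time, and $k$ depends only on $q$. The next two lemmas complete the proof.

\subsection{Correctness}

Order the terminals and two further symbols $\alpha,\omega$ in five levels,
\[
\ell_0,\ell_1\ <\ \alpha\ <\ m_0,m_1\ <\ \omega\ <\ h_0,h_1,
\]
where different elements of one level are incomparable.

\begin{lemma}\label{lem:complete}
If there are values with $(a_i,b_j)\in E_{ij}$ for all $i,j$, then there is a solution of size $k$.
\end{lemma}
\begin{proof}
For each value $a$, delete bundle $a$ from its five tracks. Delete $(a_i,b_j)$ from grid $(i,j)$. These are $k$ vertices in total. We color the remaining vertices with elements of the order so that, on every arc, the color of the tail is at most the color of the head.

A terminal is its own color. In a track of a value $a$, the ports and bundles with index less than $a$ get the left color, and the others get the right color. The table shows that the condition holds on all arcs that are not incident with a grid.

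In a grid whose deleted vertex is $(a,b)$, put
\[
N_0=\{(r,c): r>a,\text{ or } r=a \text{ and } c<b\},\qquad
N_1=\{(r,c): c>b,\text{ or } c=b \text{ and } r<a\}.
\]
No remaining grid arc leaves $N_0$ or $N_1$. Color $N_0\cap N_1$ with $\omega$, the rest of $N_0$ with $m_0$, the rest of $N_1$ with $m_1$, and all other grid vertices with $\alpha$. Then the condition holds inside the grid.

An arc that enters row $r$ from a track comes from color $\ell_0$ if $r<a$. If $r\ge a$, it comes from color $m_0$ and ends in $N_0$. An arc that leaves row $r$ for a track goes to color $h_1$ if $r>a$. If $r\le a$, it goes to color $m_1$ and starts outside $N_0$. So the condition holds on these arcs, and the columns are symmetric.

The level never decreases along an edge, so every cycle stays within one level. Within a level, arcs preserve the color. A level has at most one undirected edge, and this edge changes the color. A cycle can use it at most once, and therefore does not use it. So no $S$-cycle remains.
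\end{proof}

\begin{lemma}
If there is a solution $X$ with $|X|\le k$, then there are values with $(a_i,b_j)\in E_{ij}$ for all $i,j$.
\end{lemma}
\begin{proof}
Call a directed path from a terminal $p$ to a terminal $p'$ \emph{forbidden} if $p\not\le p'$ and it has no internal terminal. Such a path extends through terminals to an $S$-cycle: from $p'$ cross its undirected edge, and then, if $p$ is on a higher level, climb to $p$ along arcs. So $X$ meets every forbidden path.

Each track, with its end arcs, contains a forbidden path that avoids $X$ unless one of its bundles is entirely in $X$. There are $10q$ tracks and $M>q^2$. Hence $X$ contains exactly one entire bundle of every track, and at most $q^2$ other vertices.

Fix the five tracks of one value, and let $d(P)$ be the index of the deleted bundle of track $P$. Each row below describes a forbidden path that runs along a first track, takes the indicated arc, and continues along a second track. It can avoid $X$ on the first track, so it must be blocked by the deleted bundle of the second.
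\begin{center}
\begin{tabular}{c|c|c|c}
from & arc between the tracks & to & consequence\\\hline
$\ell_1$ & $L_{d(L)}\to A_{d(L)}$ & $\ell_0$ & $d(A)\le d(L)$\\
$\ell_0$ & $L_{d(L)-1}\to K_{d(L)-1}$ & $\ell_1$ & $d(L)\le d(K)$\\
$h_0$ & $K_{d(K)-1}\to U_{d(K)-1}$ & $h_1$ & $d(K)\le d(U)$\\
$h_1$ & $O_{d(O)}\to U_{d(O)}$ & $h_0$ & $d(U)\le d(O)$
\end{tabular}
\end{center}
Set this value to $a=d(A)$. Then $s$ reaches $A_a$ along its track without meeting $X$. Since $a\le d(O)$, the port $O_{a-1}$ reaches $s'$ in the same way. Every $s$--$s'$ path without internal terminals is forbidden.

It follows that $X$ meets both row $a_i$ and column $b_j$ of every grid $(i,j)$. There are $q^2$ grids, so $X$ has exactly one vertex in each of them. This vertex is $(a_i,b_j)$. It is deletable, so $(a_i,b_j)\in E_{ij}$.
\end{proof}

\section{Conclusion and Open Problems}

\textsc{Subset FVS} is fixed-parameter tractable in mixed graphs. The tractability of the undirected, directed and mixed feedback vertex set problems, of their subset versions, and of \textsc{Directed Multiway Cut} now follows from one statement, at the price of randomization. Its hypothesis on rigid edges cannot be dropped unless FPT${}={}$W[1].

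We leave three questions open. First, is the problem FPT when the rigid edges form exactly two components? Second, can the algorithm be derandomized, and can the factor~2 in Theorem~\ref{thm:rigid} be lowered? Third, our running time is dominated by flow-augmentation and is far from the $2^{O(k\log^*k)}$ dependence now known for directed FVS~\cite{lrs}. Is there a single-exponential algorithm? For part~1 of Theorem~\ref{thm:rigid} this would include \textsc{Directed Multiway Cut}, where we have not been able to reach a $2^{O(k)}$ bound; Chu et al.~\cite{chu} achieve $k^{O(k)}$.

\begin{thebibliography}{99}\small
\bibitem{mixed} P. Bonsma, D. Lokshtanov. Feedback vertex set in mixed graphs. WADS 2011.
\bibitem{cll} J. Chen, Y. Liu, S. Lu. An improved parameterized algorithm for the minimum node multiway cut problem. Algorithmica 55(1), 2009.
\bibitem{dfvs} J. Chen, Y. Liu, S. Lu, B. O'Sullivan, I. Razgon. A fixed-parameter algorithm for the directed feedback vertex set problem. J. ACM 55(5), 2008.
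\bibitem{cchm} R. Chitnis, M. Cygan, M. Hajiaghayi, D. Marx. Directed subset feedback vertex set is fixed-parameter tractable. ACM Trans. Algorithms 11(4), 2015. Numbering as in arXiv:1205.1271.
\bibitem{dmc} R. Chitnis, M. Hajiaghayi, D. Marx. Fixed-parameter tractability of directed multiway cut parameterized by the size of the cutset. SIAM J. Comput. 42(4), 2013.
\bibitem{chu} H. Chu, Y. Liu, D. Lokshtanov, J. Peng, K. Tian, M. Xiao. Faster parameterized vertex multicut. arXiv:2602.13981, 2026.
\bibitem{gfvs} M. Cygan, M. Pilipczuk, M. Pilipczuk. On group feedback vertex set parameterized by the size of the cutset. Algorithmica 74(2), 2016.
\bibitem{sfvs} M. Cygan, M. Pilipczuk, M. Pilipczuk, J. O. Wojtaszczyk. Subset feedback vertex set is fixed-parameter tractable. SIAM J. Discrete Math. 27(1), 2013.
\bibitem{three} M. Hatzel, L. Jaffke, P. T. Lima, T. Masa\v r\'ik, M. Pilipczuk, R. Sharma, M. Sorge. Fixed-parameter tractability of directed multicut with three terminal pairs parameterized by the size of the cutset: twin-width meets flow-augmentation. SODA 2023.
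\bibitem{kkk} N. Kakimura, K. Kawarabayashi, Y. Kobayashi. Erd\H os--P\'osa property and its algorithmic applications: parity constraints, subset feedback set, and subset packing. SODA 2012.
\bibitem{flow} E. J. Kim, S. Kratsch, M. Pilipczuk, M. Wahlstr\"om. Flow-augmentation I: Directed graphs. J. ACM, 2025.
\bibitem{weighted} E. J. Kim, T. Masa\v r\'ik, M. Pilipczuk, R. Sharma, M. Wahlstr\"om. On weighted graph separation problems and flow augmentation. SIAM J. Discrete Math. 38(1), 2024.
\bibitem{kk} T. Koana, S. Kumabe. A polynomial compression lower bound for directed feedback vertex set. arXiv:2612.13108, 2026.
\bibitem{kundu} M. Kundu, D. Lokshtanov, F. Panolan, M. S. Ramanujan, S. Saurabh, M. Zehavi. Directed feedback vertex set has no polynomial kernel. arXiv:2612.15451, 2026.
\bibitem{lrs} D. Lokshtanov, M. S. Ramanujan, S. Saurabh. When recursion is better than permutation: breaking the factorial barrier for directed feedback vertex set. arXiv:2612.23251, 2026.
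\bibitem{doct} D. Lokshtanov, M. S. Ramanujan, S. Saurabh, M. Zehavi. Parameterized complexity and approximability of directed odd cycle transversal. SODA 2020.
\bibitem{pw} M. Pilipczuk, M. Wahlstr\"om. Directed multicut is W[1]-hard, even for four terminal pairs. ACM Trans. Comput. Theory 10(3), 2018.
\bibitem{rsv} B. Reed, K. Smith, A. Vetta. Finding odd cycle transversals. Oper. Res. Lett. 32(4), 2004.
\end{thebibliography}
\end{document}
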